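# A short proof of the critical space-time estimates for the Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Miao and Yu proved Planchon's estimate in $L^p_xL^r_t$ on the critical line, for all $p>3$ when $n=2$ and for $p>p_n$ when $n\ge3$. We give a short proof that treats all dimensions at once. It rests on one linear weighted $L^2$ inequality, which we prove by partitioning the weight instead of the solution. The argument also gives the range $p>2+4/(n+\lfloor\sqrt{n+2}\rfloor)$, which is larger than theirs for every $n\ge3$.

## 1. Introduction

Let $n\ge2$. Planchon [P] asked when

$$\|e^{it\Delta}f\|_{L^p_x(\mathbb R^n;L^r_t(\mathbb R))}\lesssim\|f\|_{\dot H^s},\qquad s=\frac n2-\frac np-\frac2r. \tag{1}$$

Knapp's example forces $\frac{n+1}p+\frac1r\le\frac n2$. We parametrize the *critical* pairs, those with equality and $2\le r<\infty$, by

$$\frac1p=\frac12-\frac1{n+2+\kappa},\qquad \frac1r=\frac12-\frac{1+\kappa}{n+2+\kappa},\qquad -1\le\kappa<n. \tag{2}$$

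Thus $p=2+4/(n+\kappa)$.

### Previous results

Lee, Rogers and Vargas [LRV] proved (1) for $\kappa<1$, and for $\kappa<4/3$ when $n=2$.

The main theorem of Li, Miao and Yu [LMY, Theorem 1.6] gives the full range $\kappa<2$, that is $p>3$, when $n=2$. For $n\ge3$ it gives

$$p>p_n=\frac{2(n+1)[(n+2)\tilde p_n-2(n+3)]}{n(n+1)\tilde p_n-2(n^2+2n-1)},\qquad \tilde p_n=2+\frac4{n+h_n},\quad h_n=\sum_{i=1}^n\frac1i .$$

Substitution turns this condition into $\kappa<(n+h_n)/(n+2-h_n)$. This threshold is below $2$, because $3h_n<n+4$.

For $n\ge3$, Lin [L] recently deduced a larger range from the weighted restriction theorem of Du and Li [DL]. In the other direction, the examples of [DKWZ] show that $\kappa\le\min_{1\le m\le n}(m-1+n/m)$ is necessary. This bound is about $2\sqrt n$.

### Results

Put

$$\kappa_n=\max\Big\{\min\Big(k,\frac{n+2}k\Big):\ k\in\mathbb Z,\ 2\le k\le\frac{n+2}2\Big\}\ \ge\ \lfloor\sqrt{n+2}\rfloor\ \ge\ 2 .$$

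**Theorem 1.** *For every $n\ge2$, the estimate (1) holds for all critical pairs with $-1\le\kappa<\kappa_n$.*

Since $\kappa_n\ge2$, this contains the theorem of Li, Miao and Yu in every dimension. A reader who wants only their theorem may take $k=2$ throughout. The thresholds for $\kappa$ compare as follows.

| $n$ | 2 | 3 | 4 | 5 | 10 | large |
|---|---|---|---|---|---|---|
| [LMY] | 2 | 1.53 | 1.55 | 1.54 | 1.43 | $\to1$ |
| [L] | – | 2.06 | 2.04 | 2.00 | 1.73 | $\to1$ |
| Theorem 1 | 2 | 2 | 2 | 2.33 | 3 | $\sim\sqrt n$ |

Lin's range is slightly larger than ours for $n=3,4$ and smaller for $n\ge5$. The order $\sqrt n$ is optimal.

We work with
$$Ug(x,t)=\int e^{i(x\cdot\xi-t|\xi|^2/2)}g(\xi)\,d\xi,$$
which is $e^{it\Delta}f$ up to constants when $g=\hat f$. For $L\ge1$, call $w:\mathbb R^{n+1}\to[0,1]$ an *$L$-weight* if its integral over every ball of radius $\varrho$ is at most $L\varrho^n$.

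**Theorem 2.** *Let $0\le\kappa\le\kappa_n$, $\varepsilon>0$ and $R\ge1$. Let $w$ be an $L$-weight supported in a cube of side $R$, with $\int w\le M$. If $g$ is supported in $[-1,1]^n$, then*
$$\int|Ug|^2w\le A\,R^\varepsilon\,\Psi(M)\,\|g\|_2^2,\qquad \Psi(M)=(L^\kappa M)^{\frac2{n+2+\kappa}},$$
*where $A$ depends only on $n,\kappa,\varepsilon$.*

### What is simpler

The proof in [LMY] has separate arguments for $n=2$ and $n\ge3$. It uses mixed broad norms, an induction on frequency radius, partitioning inside varieties, and two recursive algorithms. It also uses an $\varepsilon$-removal theorem, and it quotes linear and bilinear refined Strichartz estimates and Guth's transverse equidistribution theorem. Lin's deduction is short, but its input [DL] again requires Guth's broad-norm induction on varieties, together with two further weighted restriction theorems. Both proofs end by quoting the endpoint argument of [LRV].

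We use none of these results. We quote only the general tools in Section 2, on which both earlier proofs also depend. None of those tools concerns fractal weights, maximal functions or mixed norms. Three devices shorten the argument:

1. A greedy selection of heavy tubes replaces broad norms and bilinear refined Strichartz estimates. The induction is then linear.
2. Counting roots of one-variable polynomials replaces the algebraic geometry of tangent and transverse tubes.
3. Averaging the *weight* over flat discs replaces transverse equidistribution of the solution.

The division into cellular, transverse and tangent terms, and the idea of gaining from thin layers, are due to Guth [G1, G2]; see also [DGL]. Step 2 of Lemma 3 is a weighted form of the refined Strichartz iteration of [DGL, DGLZ]. Related weighted formulations appear in [CIW, CLPY, W]. Lin [L] also uses $n$-dimensional weights for uniformity in direction, and $TT^*$ for globalization. The final summation follows ideas from [TVV, BV].

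## 2. Tools and notation

Write $z=(x,t)$. If $\tilde g(\xi)=g(c+\sigma\xi)$, then

$$|Ug(x,t)|=\sigma^n\,|U\tilde g(\sigma(x-tc),\sigma^2t)|. \tag{3}$$

Taking $\sigma=1$ shows that $[-1,1]^n$ in Theorem 2 may be replaced by any fixed bounded set, at the cost of constants.

We use *local constancy* in its usual form. If a bounded function $u$ has spectrum in a box, then $|u|^2\lesssim|u|^2*|\phi|$, where $\phi$ is an $L^1$-normalized Schwartz function adapted to the dual box.

**Stein–Tomas.** We have $\|Ug\|_{2(n+2)/n}\lesssim\|g\|_2$. The extension operator of $S^{n-1}$ maps $L^2$ to $L^{2(n+1)/(n-1)}(\mathbb R^n)$.

**Polynomial partitioning** [G1]. Let $0\le W\in L^1(\mathbb R^d)$ and $D\ge1$. There is a nonzero real polynomial $P$ of degree at most $D$ such that each component of $\{P\ne0\}$ has $W$-mass $O(D^{-d}\|W\|_1)$.

**Decoupling** [BD]. Let $2\le k\le n+1$ and $q=2(k+1)/(k-1)$. Let the functions $g_\theta$ be supported in boundedly overlapping cubes of side $\sim1/K$ in a fixed ball. Suppose these cubes lie within $O(1/K)$ of an affine $(k-1)$-plane. Then, for every $\eta>0$,
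$$\Big\|\sum_\theta Ug_\theta\Big\|^2_{L^q(|x|,|t|\le K^2)}\lesssim_\eta K^\eta\sum_\theta\|Ug_\theta\|^2_{L^q(\omega_0(z/K^2)dz)},$$
where $\omega_0$ is a fixed rapidly decreasing weight. This is the theorem of [BD] in $\mathbb R^k$: move the plane to the origin by (3), apply that theorem on parallel slices, and use Minkowski's inequality.

**Bilinear restriction** [T]. If $g_1,g_2$ are supported in two fixed separated cubes and $q>2(n+3)/(n+1)$, then $\|Ug_1Ug_2\|_{q/2}\lesssim\|g_1\|_2\|g_2\|_2$.

**Wave packets** [G2, Section 3 and Lemma 7.1]. Fix a small $\delta>0$ and put $\rho=R^{1/2+\delta}$. A *tube* $T$ is the $\rho$-neighbourhood of a line with direction $v_T=(\xi_T,1)$. We call $\xi_T$ its velocity, and write $CT$ for the concentric tube of radius $C\rho$. A function is *negligible* if it is $O_N(R^{-N})\|g\|_2$ for all $N$.

On a cube of side $O(R)$ we have $Ug=\sum_TUg_T$, up to a negligible error. Each $g_T$ is supported within $O(R^{-1/2})$ of $\xi_T$, and $Ug_T$ is negligible off $T$. For every subfamily $\mathbb T$,
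$$\Big\|\sum_{T\in\mathbb T}g_T\Big\|_2^2\lesssim\|\mathbb T\|:=\sum_{T\in\mathbb T}\|g_T\|_2^2\lesssim\|g\|_2^2.$$
Write $u_{\mathbb T}=\sum_{T\in\mathbb T}Ug_T$.

Suppose $u_{\mathbb T}$ is decomposed again at a scale $R'\in[R^{3/4},R]$, on a subcube $B''$ of side $\sim R'$. Apart from negligible packets, each new tube $S$ has a tube $T\in\mathbb T$ with

$$|\xi_S-\xi_T|\lesssim R'^{-1/2},\qquad S\cap B''\subset T^*:=C_0T. \tag{4}$$

Here $C_0\ge3$ depends only on $n$.

### The setting for Sections 3 and 4

Fix an integer $k$ with $2\le k\le(n+2)/2$ and $\kappa\le\min(k,(n+2)/k)$. Note that
$$\Psi(M)=L^2\,(M/L^{n+2})^{2/(n+2+\kappa)}.$$
Hölder and Stein–Tomas give $\int|Ug|^2w\lesssim M^{2/(n+2)}\|g\|_2^2$. This proves Theorem 2 when $M\le L^{n+2}$.

We therefore assume $M\ge L^{n+2}$, so that $\Psi(M)\ge1$. Negligible errors are then harmless, and we omit them. Plancherel gives $\int|Ug|^2w\lesssim R\|g\|_2^2$, so we may also assume that $R$ is large.

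Cover the support of $w$ by grid cubes $Q$ of side $R^{1/2}$ and centre $z_Q$. Say that $T$ and $Q$ are *related*, written $T\sim Q$, if $z_Q\in2T$. If they are not related, then $T$ misses $3Q$. For families of tubes and cubes, put
$$I(\mathbb T,\mathcal Q)=\sum_{Q\in\mathcal Q}\int_Q|u_{\mathbb T}|^2w .$$
In this quantity we may discard tubes related to no cube, and cubes related to no tube.

## 3. Packets whose velocities lie near planes

**Lemma 3.** *Let $\delta\le\eta\le1/10$. Suppose that for each $Q\in\mathcal Q$, the velocities of the tubes $T\in\mathbb T$ related to $Q$ lie within $O(R^{\eta-1/2})$ of an affine $(k-1)$-plane, which may depend on $Q$. Then*
$$I(\mathbb T,\mathcal Q)\lesssim R^{C\eta}\,\Psi(M)\,\|\mathbb T\|,\qquad C=C(n).$$

*Proof.* Write $\lessapprox$ for inequality up to a factor $O(R^{C\eta})$. Choose powers of two $K\sim R^\eta$ and $\sigma_0\sim K^3R^{-1/2}$. For a dyadic cube $\tau\subset[-2,2)^n$, let $\mathbb T_\tau=\{T\in\mathbb T:\xi_T\in\tau\}$ and $u_\tau=u_{\mathbb T_\tau}$.

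**Step 1: remove heavy tubes.** Discard cubes of zero mass. Among all tubes with velocity in $[-2,2]^n$, choose $T_1,T_2,\dots$ successively, so that $T_i$ maximizes the $w$-mass of the remaining cubes related to it. Remove those cubes and label each of them with $\xi(Q)=\xi_{T_i}$. The masses removed are nonincreasing. Hence, after $l$ steps, the remaining cubes related to any one tube have mass at most $M/(l+1)$.

Let $\tau$ have side $\sigma\in[\sigma_0,1]$. Call $\tau$ *allowed* for $Q$ if $\sigma=\sigma_0$ or $\operatorname{dist}(\xi(Q),\tau)\ge\sigma$. Let $w_\tau$ be the restriction of $w$ to the cubes $Q\in\mathcal Q$ for which $\tau$ is allowed.

For a fixed $Q$, the maximal allowed cubes partition $[-2,2)^n$, and there are $O(1)$ of each size. By Cauchy–Schwarz,

$$I(\mathbb T,\mathcal Q)\lessapprox\sum_\tau\int|u_\tau|^2w_\tau,\qquad\text{and}\qquad \sum_\tau\|\mathbb T_\tau\|\lessapprox\|\mathbb T\|. \tag{5}$$

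Let $T$ be any tube with velocity in $\tau$. If $|\xi_T-\xi_{T_i}|\ge\sigma$, then $O(1/\sigma)$ balls of radius $\rho$ cover $T\cap3T_i$. If $\sigma=\sigma_0$, then $O(R/\rho)\lessapprox1/\sigma$ such balls cover all of $T\cap\operatorname{supp}w$. Thus, for every integer $l\ge0$,
$$\int_Tw_\tau\lessapprox l\,\frac{LR^{n/2}}\sigma+\frac M{l+1}.$$
Optimizing in $l$ gives the first bound below. Covering all of $T\cap\operatorname{supp}w$ gives the second:

$$\Big(\int_Tw_\tau\Big)^2\lessapprox\min\Big(\frac{MLR^{n/2}}\sigma,\ L^2R^{n+1}\Big). \tag{6}$$

**Step 2: iterate decoupling.** Fix $\tau$, and let $W(z)$ be the average of $w_\tau$ over $B(z,K/\sigma)$. The spectrum of $u_\tau$ has diameter $O(\sigma)$. Local constancy and the definition of an $L$-weight give

$$\int|u_\tau|^2w_\tau\lessapprox\int|u_\tau|^2W,\qquad W\lesssim\min(1,L\sigma). \tag{7}$$

Put $q=2(k+1)/(k-1)$ and $m=(k+1)/2$, so that $2/q+1/m=1$. For a dyadic cube $\theta\subset\tau$ with side $\lambda$ and centre $c$, let $\mu_\theta$ be the uniform probability density on
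$$B_\theta=\{|t|\le K^2\lambda^{-2},\ |x-tc|\le K^2\lambda^{-1}\}.$$
Define
$$\Phi(\theta)=\int(|u_\theta|^q*\mu_\theta)^{2/q}\,(W^m*\mu_\theta)^{1/m}.$$
Hölder's inequality gives $\int|u_\tau|^2W\le\Phi(\tau)$. We claim that if $\lambda\ge\sigma_0$, then

$$\Phi(\theta)\lesssim K^\eta\sum_{\theta'}\Phi(\theta'), \tag{8}$$

where $\theta'$ runs over the dyadic subcubes of $\theta$ of side $\lambda/K$.

Suppose $W^m*\mu_\theta(z)\ne0$. Then some $Q\in\mathcal Q$ lies within $R^{1/2}$ of $z+B_\theta$. Since $K^2/\lambda\le R^{1/2}$, every tube of $\mathbb T_\theta$ meeting $z+B_\theta$ is related to this $Q$. So the only $u_{\theta'}$ that matter on $z+B_\theta$ have $\theta'$ within $O(\lambda/K)$ of one $(k-1)$-plane. Rescaling by (3) and decoupling give
$$(|u_\theta|^q*\mu_\theta(z))^{2/q}\lesssim K^\eta\sum_{\theta'}(|u_{\theta'}|^q*\omega(z))^{2/q}.$$
Here $\omega$ is a probability density which, after discarding a negligible tail, is supported in $K^{1/2}B_\theta$.

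For nonnegative $G_1,G_2$ and any probability density $\nu$, Hölder's inequality gives
$$\int G_1^{2/q}G_2^{1/m}\le\int(G_1*\nu)^{2/q}(G_2*\nu)^{1/m}.$$
Apply this with $G_1=|u_{\theta'}|^q*\omega$, $G_2=W^m*\mu_\theta$, and $\nu$ uniform on $\frac12B_{\theta'}$. Since $B_\theta\subset(C/K)B_{\theta'}$, both $\omega*\nu$ and $\mu_\theta*\nu$ are at most $2^{n+1}\mu_{\theta'}$. This proves (8).

Iterate (8) until $\sigma_0/K\le\lambda<\sigma_0$. This takes at most $1/\eta$ steps, so the total loss is $O(R^\eta)$.

For a final cube $\theta$, the function $u_\theta$ is locally constant on translates of $K^{-2}B_\theta$. Hence $(|u_\theta|^q*\mu_\theta)^{2/q}\lessapprox|u_\theta|^2*\omega'$ for a probability density $\omega'$. Plancherel on a time interval of length $O(R)$ then gives
$$\Phi(\theta)\lessapprox R\,\|W^m*\mu_\theta\|_\infty^{1/m}\,\|\mathbb T_\theta\|.$$

**Step 3: combine.** For a final cube, $|B_\theta|^{-1}\lessapprox R^{-(n+2)/2}$. Also, the $R^{1/2}$-neighbourhood of any translate of $B_\theta$ lies in a tube with velocity in $\tau$. Since $m\ge3/2$, (7) gives $W^m\lesssim\min(1,L\sigma)^{1/2}W$. Therefore (6) yields
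$$\begin{aligned}
\big(R\,\|W^m*\mu_\theta\|_\infty^{1/m}\big)^{k+1}
&\lessapprox R^{k-n-1}\min(1,L\sigma)\sup_{\xi_T\in\tau}\Big(\int_Tw_\tau\Big)^2\\
&\lessapprox L^2R^k\min\big(MR^{-(n+2)/2},1\big)\\
&\le L^2M^{2k/(n+2)}.
\end{aligned}$$
The last step uses $2k\le n+2$.

The $(k+1)$-st root of the last expression is $L^2(M/L^{n+2})^{2/(n+2+\kappa')}$ with $\kappa'=(n+2)/k\ge\kappa$. It is at most $\Psi(M)$, because $M\ge L^{n+2}$. Now sum over $\theta$ and use (5). ∎

## 4. Proof of Theorem 2

We may take $\varepsilon\le1$. Assume that the theorem holds with a constant $A\ge1$ at all scales up to $R/2$. Implicit constants in this section do not depend on $A$.

Put $\Gamma=(2n+2)/\varepsilon$ and
$$H_0=R^\delta,\qquad D_j=H_j^\Gamma,\qquad K_j=D_j^\Gamma,\qquad H_{j+1}=K_j^2 .$$
Choose $\delta$ so small that $H_{n+1-k}=R^\eta$ with $\eta\le1/10$ and $(C+1)\eta\le\varepsilon$, where $C$ is the constant of Lemma 3.

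The following definition says that the tubes are nearly tangent to the level sets of $j$ independent polynomials.

**Definition.** The pair $(\mathbb T,\mathcal Q)$ has *rank $j$* if, after permuting the spatial coordinates, there are real polynomials $F_1,\dots,F_j$ and a convex set $\Omega\supset\bigcup_{Q\in\mathcal Q}3Q$ such that for each $l\le j$:

* **(a)** $F_l$ does not depend on $x_1,\dots,x_{l-1}$, and $|\partial_{x_l}F_l(z_Q)|\gtrsim1$ for all $Q\in\mathcal Q$.
* **(b)** For all $T\in\mathbb T$, on $T^*\cap\Omega$ we have $|\nabla F_l|+\rho|\nabla^2F_l|\lesssim1$ and $|\partial_{v_T}F_l|\le H_jR^{-1/2}$.

Every pair has rank $0$, and passing to subfamilies preserves rank.

Write $F=(F_1,\dots,F_j)$, and suppose $Q$ is related to some tube of $\mathbb T$. The matrix $\nabla_xF(z_Q)$ is bounded and has a triangular $j\times j$ minor of size $\gtrsim1$. So its $j$ singular values are $\sim1$. Let $V_Q\subset\mathbb R^n$ be its row space. Since $\partial_{v_T}F=\nabla_xF\,\xi_T+\partial_tF$, condition (b) gives:

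> $(*)$ The velocities of the tubes of $\mathbb T$ related to $Q$ lie within $O(H_jR^{-1/2})$ of an affine $(n-j)$-plane perpendicular to $V_Q$.

The next lemma gains a factor $D^{-1/2}$ in mass for each polynomial. When $n=2$ it is needed only for $j=0$, where it is just the induction hypothesis.

**Lemma 4.** *Let $(\mathbb T,\mathcal Q)$ have rank $j\le n-k$, and put $H=H_j$, $D=D_j$. Suppose the cubes of $\mathcal Q$ have total mass at most $M'$, and their centres lie in a cube $B'$ of side $R'=R/D$. Then*
$$I(\mathbb T,\mathcal Q)\lesssim H^{2n}A\,R'^{\varepsilon}\,\Psi(D^{-j/2}M')\,\|\mathbb T\|.$$

*Proof.* Let $\Delta_Q$ be the disc of radius $R^{1/2}$ about the origin in $V_Q\times\{0\}$. Average $w1_Q$ over translations by $\Delta_Q$, and let $\tilde w$ be the sum of these averages over $Q\in\mathcal Q$. Each average is an $L$-weight supported in $3Q$, and no mass moves farther than $R^{1/2}$. So $\tilde w$ is a bounded multiple of an $L$-weight, supported in $2B'\cap\Omega$.

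On $3Q$ only the tubes related to $Q$ matter. By $(*)$, the sum of their packets, restricted to a translate of $V_Q$, has spectrum in a ball of radius $O(HR^{-1/2})$. Local constancy along $V_Q$ gives
$$I(\mathbb T,\mathcal Q)\lesssim H^j\int|u_{\mathbb T}|^2\tilde w.$$
The tails beyond $\Delta_Q$ are negligible because $H\ge R^\delta$.

Tile $\mathbb R^j$ by cubes of side $R'^{1/2}$, and call their preimages under $F$ *layers*. By (b), $\nabla F$ varies by $O(R^{-\delta})$ on $3Q$. So $F$ is bi-Lipschitz on $z+\Delta_Q$ for every $z\in Q$. A layer therefore occupies a fraction $O((R'/R)^{j/2})$ of each such disc. Hence every layer has $\tilde w$-mass $O(D^{-j/2}M')$.

Decompose $u_{\mathbb T}$ at scale $R'$ on $2B'$, and let $S,T$ be as in (4). Two points of the convex set $S\cap2B'\cap\Omega$ differ by $t\,v_T+O(R'^{1/2+\delta})$ with $|t|\lesssim R'$. By (b), $F$ varies on this set by
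$$O\big(R'HR^{-1/2}+R'^{1/2+\delta}\big)=O(HR'^{1/2}).$$
So $S\cap\operatorname{supp}\tilde w$ meets $O(H^j)$ layers.

For each layer $Y$, apply the induction hypothesis to $\tilde w1_Y$ and the packets $S$ that meet $Y\cap\operatorname{supp}\tilde w$. Summing over $Y$ proves the lemma. ∎

**Lemma 5.** *If $(\mathbb T,\mathcal Q)$ has rank $j\le n+1-k$, then*
$$I(\mathbb T,\mathcal Q)\lesssim H_j^{-1}\,A\,R^\varepsilon\,\Psi(M)\,\|\mathbb T\|.$$

*Proof.* We use downward induction on $j$. For $j=n+1-k$, the claim follows from $(*)$, Lemma 3 and the choice of $\eta$.

Let $j\le n-k$. Write $H,D,K$ for $H_j,D_j,K_j$, and put $X=AR^\varepsilon\Psi(M)\|\mathbb T\|$.

Integrate out $x_1,\dots,x_j$ from $w1_{\bigcup\mathcal Q}$, and partition the resulting function on $\mathbb R^{n+1-j}$. This gives a polynomial $P\neq0$ of degree at most $D$, independent of $x_1,\dots,x_j$. Each component of $\{P\ne0\}$ carries mass $O(D^{-(n+1-j)}M)$ of $w1_{\bigcup\mathcal Q}$. Call $Q$ a *wall cube* if $P$ has a zero within $2\rho$ of $z_Q$.

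**Cubes away from the wall.** Group these cubes by the component, and by the grid cube of side $R/D$, that contain $z_Q$.

If $T\sim Q$, the point of the axis of $T$ nearest to $z_Q$ lies in the same component as $Q$. Cut the relevant part of the axis at the zeros of $P$ and into lengths at most $R/D$. This produces $O(D)$ segments, so $T$ is related to cubes in $O(D)$ groups. (If the axis lies in $\{P=0\}$, then $T$ is related to none.)

By Lemma 4, these groups contribute
$$\lesssim D\,H^{2n}A\,(R/D)^\varepsilon\,\Psi\big(D^{-(n+1-j/2)}M\big)\,\|\mathbb T\|\le H^{2n}D^{-\varepsilon}X.$$
The last step holds because $j\le n-k$ and $k\ge\kappa$ give $n+1-j/2\ge(n+2+\kappa)/2$.

**Transverse tubes.** Group the wall cubes by the grid cube $B'$ of side $R'=R/K$ that contains $z_Q$. Let $t_{B'}$ be the central time of $B'$.

Parametrize the axis of $T$ by time, as $\ell_T(t)$. Consider those polynomials $t\mapsto\partial^\alpha P(\ell_T(t))$ that are not identically zero. Together they have $O(D^{n+2})$ complex roots. Call $T$ *transverse* in $B'$ if one of these roots is within $4DR'$ of $t_{B'}$, and *tangent* in $B'$ otherwise. On the wall cubes of $B'$, split $u_{\mathbb T}$ accordingly.

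A tube $T$ is transverse in $O(D^{n+3})$ of the cubes $B'$ that meet $2T$. By the induction hypothesis on each $2B'$, the transverse parts contribute
$$\lesssim D^{n+3}K^{-\varepsilon}X.$$

**Tangent tubes.** We show that what remains splits into pairs of rank $j+1$. Put $\rho_1=10n\rho$. For a polynomial $G$, define
$$[G](z)=\max_\alpha\rho_1^{|\alpha|}|\partial^\alpha G(z)|.$$
Taylor's formula gives, with $|h|_1=\sum_i|h_i|$,

$$[G](z+h)\le e^{|h|_1/\rho_1}[G](z),\qquad |G(z+h)-G(z)|\le\big(e^{|h|_1/\rho_1}-1\big)[G](z). \tag{9}$$

Let $T$ be tangent in $B'$. A one-variable polynomial with roots $\zeta_i$ has logarithmic derivative $\sum_i(t-\zeta_i)^{-1}$. Hence, on the axis of $T$ and for $|t-t_{B'}|\le2R'$,
$$|\partial_{v_T}\partial^\alpha P|\le|\partial^\alpha P|/R'\qquad\text{for all }\alpha.$$
In particular, $[P]$ is constant up to a bounded factor on this segment. By (9), there is a number $\lambda_{T,B'}>0$ such that

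$$[P]\sim\lambda_{T,B'}\quad\text{and}\quad[\partial_{v_T}P]\lesssim\lambda_{T,B'}/R'\qquad\text{on }T^*\cap2B'. \tag{10}$$

Now let $Q$ be a wall cube. Since $P$ vanishes within $2\rho$ of $z_Q$, (9) gives $|P(z_Q)|<[P](z_Q)$. So the maximum defining $[P](z_Q)$ is attained by a first derivative of some $\partial^\beta P$.

Sort the wall cubes of $B'$ into classes by such a $\beta$, and by the power of two $\lambda$ with $\lambda\le[P](z_Q)<2\lambda$. To each class attach the tubes that are tangent in $B'$ and related to one of its cubes. Discard the cubes related to no attached tube, and set
$$F_{j+1}=\lambda^{-1}\rho_1^{|\beta|+1}\,\partial^\beta P .$$

Then $|\nabla F_{j+1}(z_Q)|\ge1$ for each $Q$ in the class. Each attached tube has $\lambda_{T,B'}\sim\lambda$. So (10) gives, on $T^*\cap2B'$,
$$|\nabla F_{j+1}|+\rho|\nabla^2F_{j+1}|\lesssim1,\qquad |\partial_{v_T}F_{j+1}|\le C\rho/R'\le H_{j+1}R^{-1/2}.$$
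This is (b), with $\Omega\cap2B'$ in place of $\Omega$.

Since $\partial_t=\partial_{v_T}-\xi_T\cdot\nabla_x$, it follows that $|\partial_{x_i}F_{j+1}(z_Q)|\gtrsim1$ for some $i$. Necessarily $i>j$, because $P$ is independent of $x_1,\dots,x_j$. Subdivide the class according to $i$, and exchange $x_i$ with $x_{j+1}$. Now (a) holds, so each resulting pair has rank $j+1$.

For a given tube there are $O(K)$ choices of $B'$. For each of them there are $O(D^{n+1})$ choices of $\beta$, and $O(1)$ choices of $\lambda$ and $i$. By the case $j+1$, the tangent parts contribute
$$\lesssim KD^{n+1}H_{j+1}^{-1}X=D^{n+1}K^{-1}X.$$

Finally, $D^\varepsilon=H^{2n+2}$ and $K^\varepsilon=D^{2n+2}$. So each of the three contributions is $O(H^{-1}X)$. ∎

With $j=0$, Lemma 5 gives
$$\int|Ug|^2w\le C'R^{-\delta}\cdot AR^\varepsilon\Psi(M)\|g\|_2^2,$$
where $C'$ does not depend on $A$. This closes the induction for all $R$ beyond some $R_0$ independent of $A$. Choosing $A$ large enough for the cases $R\le R_0$ and $M\le L^{n+2}$ proves Theorem 2. ∎

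## 5. Proof of Theorem 1

### Below the critical line, in every direction

For a unit vector $e\in\mathbb R^{n+1}$, let $\|u\|_{p,r,e}$ be the norm obtained by taking $L^r$ along lines parallel to $e$, and then $L^p$ over $e^\perp$.

**Lemma 6.** *Let $(p_0,r_0)$ be a critical pair with $0\le\kappa<\kappa_n$. Let $p>p_0$ and $r_0<r\le\infty$. For $g$ supported in a fixed bounded set,*
$$\|Ug\|_{p,r,e}\lesssim\|g\|_2\qquad\text{uniformly in }e.$$

*Proof.* Let $\|g\|_2=1$. We first show that every $L$-weight of mass at most $M$, where $M\ge1$, satisfies

$$\int|Ug|^2w\lesssim M^\varepsilon\Psi(M). \tag{11}$$

Let $\chi\in C_c^\infty$ equal $1$ on the given bounded set, and put $Sh=w^{1/2}U(\chi h)$. By stationary phase, the kernel of $SS^*$ is
$$O\big(w(z)^{1/2}\,|z-z'|^{-n/2}\,w(z')^{1/2}\big).$$
Tile $\mathbb R^{n+1}$ by cubes of side $R=M^{2/n}$. By Theorem 2, the part of $SS^*$ coming from equal or adjacent cubes has norm $O(R^\varepsilon\Psi(M))$. The rest has Hilbert–Schmidt norm $O(R^{-n/2}M)=O(1)$. This proves (11).

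Now tile $\mathbb R^{n+1}$ by unit cubes, arranged in columns parallel to $e$. Let $c_{i,1}\ge c_{i,2}\ge\cdots$ be the integrals of $|Ug|^2$ over the cubes of column $i$.

Choose any $N$ columns, and take the first $L$ cubes of each in this ordering. A ball of radius $\varrho\ge1$ meets $O(\varrho^n)$ columns. So the indicator of these cubes is a bounded multiple of an $L$-weight, and it has mass $NL$. By (2),
$$\Psi(NL)=N^{1-2/p_0}L^{1-2/r_0}.$$
Thus (11) shows that the $N$-th largest of the numbers $(c_{i,L})_i$ is $O(N^{\varepsilon-2/p_0}L^{\varepsilon-2/r_0})$.

For small $\varepsilon$ this gives $\|c_{\cdot,L}\|_{\ell^{p/2}}\lesssim L^{\varepsilon-2/r_0}$. By local constancy at unit scale,
$$\|Ug\|_{p,r,e}^2\lesssim\|c_{i,l}\|_{\ell^{p/2}_i\ell^{r/2}_l}\le\sum_{L\text{ dyadic}}L^{2/r}\|c_{\cdot,L}\|_{\ell^{p/2}}\lesssim1.\qquad∎$$

### On the critical line

Fix a critical pair with $0<\kappa<\kappa_n$. Then $2<p<r<\infty$.

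**Interpolation.** Let $g_1,g_2$ be supported in two fixed separated cubes. We claim that for some $b\in(1,2)$,

$$\|Ug_1Ug_2\|_{p/2,r/2,e}\lesssim\|g_1\|_b\|g_2\|_b\qquad\text{uniformly in }e. \tag{12}$$

First take $b=2$ and vary the exponents on the left. Lemma 6 and Hölder give the estimate at all points near $(1/p,1/r)$ that lie strictly below the critical line. Bilinear restriction gives it at a point $(1/q,1/q)$ with $q<2(n+2)/n$, which lies strictly above that line. By interpolation, it holds in a full neighbourhood of $(1/p,1/r)$. Interpolating once more, with $\|Ug_1Ug_2\|_\infty\le\|g_1\|_1\|g_2\|_1$, proves (12).

**Rescaling.** Let $g$ be supported in $[-1,1]^n$. For dyadic subcubes $\tau$, put
$$g_\tau=g1_\tau,\qquad a_\tau=|\tau|^{1/2-1/b}\|g_\tau\|_b.$$
The Whitney decomposition reads $(Ug)^2=\sum Ug_\tau Ug_{\tau'}$. The sum is over nonadjacent cubes $\tau,\tau'$ of equal side $\sigma$ whose parents are adjacent. Each $\tau$ has $O(1)$ partners.

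Apply (3) with $c=c_\tau$, the centre of $\tau$. The linear map there has determinant $\sigma^{n+2}$. It sends the unit time vector to $\ell e$, where $e$ is a unit vector and $\ell\lesssim\sigma$. So it converts the $L^p_xL^r_t$ norm into $\|\cdot\|_{p,r,e}$, with the factor

$$\ell^{1/p-1/r}\sigma^{-(n+2)/p}. \tag{13}$$

Since $p<r$ and the pair is critical, this factor is $O(\sigma^{-n/2})$. Only finitely many rescaled pairs of cubes occur, so (12) gives

$$\|Ug_\tau Ug_{\tau'}\|_{L^{p/2}_xL^{r/2}_t}\lesssim a_\tau a_{\tau'}. \tag{14}$$

**Orthogonality.** The frequencies $(\zeta,-\omega)$ of $Ug_\tau Ug_{\tau'}$ satisfy $\zeta=\xi+\xi'$ and
$$\omega-|\zeta|^2/4=|\xi-\xi'|^2/4\sim\sigma^2,$$
with $\xi\in\tau$ and $\xi'\in\tau'$. So, for a fixed $\phi\in C_c^\infty(\mathbb R^n\times(0,\infty))$, this product is reproduced by the multiplier
$$m_\tau=\phi\Big(\frac{\zeta-2c_\tau}\sigma,\ \frac{\omega-|\zeta|^2/4}{\sigma^2}\Big).$$

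The $m_\tau$ are affine images of a single test function, so their kernels are uniformly bounded in $L^1$. Their supports have bounded overlap as $\tau$ ranges over all positions and sizes.

Consequently $(G_\tau)\mapsto\sum_\tau\check m_\tau*G_\tau$ maps $\ell^2(L^2)$ to $L^2$. It also maps $\ell^1(Y)$ to $Y$ for every mixed Lebesgue space $Y$ with exponents at least $1$. Since $1<p/2,r/2<\infty$, interpolation shows that it maps $\ell^\gamma(L^{p/2}_xL^{r/2}_t)$ to $L^{p/2}_xL^{r/2}_t$ for some $\gamma>1$. With (14), we obtain
$$\|Ug\|_{L^p_xL^r_t}^{2\gamma}\lesssim\sum_\tau a_\tau^{2\gamma}.$$

**Summation.** Let $\mathcal M$ be the dyadic maximal operator, and put $E_i=\{(\mathcal M|g|^b)^{2/b}>2^i\}$. If $2^i<a_\tau^2/|\tau|\le2^{i+1}$, then $\tau\subset E_i$. Summing a geometric series over side lengths gives $\sum_{\tau\subset E_i}|\tau|^\gamma\lesssim|E_i|^\gamma$. Since $\mathcal M$ is bounded on $L^{2/b}$,
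$$\sum_\tau a_\tau^{2\gamma}\lesssim\Big(\sum_i2^i|E_i|\Big)^\gamma\lesssim\Big(\int(\mathcal M|g|^b)^{2/b}\Big)^\gamma\lesssim\|g\|_2^{2\gamma}.$$
We have proved

$$\|Ug\|_{L^p_xL^r_t}\lesssim\|g\|_2 \tag{15}$$

for $0<\kappa<\kappa_n$ and $g$ supported in $[-1,1]^n$.

### Conclusion

Let $g$ be supported in $\{1/2\le|\xi|\le1\}$. For $\kappa=-1$ we have $r=2$ and $p=2(n+1)/(n-1)$. In this case (15) follows, as Vega observed, from Plancherel in $t$, Minkowski's inequality and Stein–Tomas on spheres. Interpolation then gives (15) for such $g$ and all $-1\le\kappa<\kappa_n$.

For general $g$, let $g_i$ be its restriction to $2^{i-1}\le|\xi|<2^i$. For each $x$, the functions $Ug_i(x,\cdot)$ have lacunary time frequencies. The Littlewood–Paley inequality in $t$, Minkowski's inequality and scaling give
$$\|Ug\|^2_{L^p_xL^r_t}\lesssim\sum_i\|Ug_i\|^2_{L^p_xL^r_t}\lesssim\sum_i2^{2is}\|g_i\|_2^2 .$$
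This is (1), and Theorem 1 is proved. ∎

**Remark.** Take $r=\infty$ in Lemma 6, and use (13) with $\sigma=1$ and $\ell\sim N$. For $N\geq1$ and $\operatorname{supp}\hat f\subset B(Ne_1,1)$, this gives
$$\big\|\sup_t|e^{it\Delta}f|\big\|_p\lesssim N^{1/p}\|f\|_2,\qquad p>2+\frac4{n+\kappa_n}.$$
By Hölder's inequality, this also recovers the auxiliary maximal estimates [LMY, Theorems 1.3 and 1.4] in every dimension except $n=4$, where $h_4>\kappa_4$. For large $n$ it improves the exponent in [DL], which has a quantity of order $\log n$ in place of $\kappa_n$.

## References

[BD] J. Bourgain, C. Demeter, *The proof of the $\ell^2$ decoupling conjecture*, Ann. of Math. 182 (2015).

[BV] P. Bégout, A. Vargas, *Mass concentration phenomena for the $L^2$-critical nonlinear Schrödinger equation*, Trans. Amer. Math. Soc. 359 (2007).

[CIW] A. Carbery, M. Iliopoulou, H. Wang, *Some sharp inequalities of Mizohata–Takeuchi-type*, Rev. Mat. Iberoam. 40 (2024).

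[CLPY] A. Carbery, Z. K. Li, Y. Pang, P.-L. Yung, *A weighted formulation of refined decoupling and inequalities of Mizohata–Takeuchi-type for the moment curve*, arXiv:2510.04345.

[DGL] X. Du, L. Guth, X. Li, *A sharp Schrödinger maximal estimate in $\mathbb R^2$*, Ann. of Math. 186 (2017).

[DGLZ] X. Du, L. Guth, X. Li, R. Zhang, *Pointwise convergence of Schrödinger solutions and multilinear refined Strichartz estimates*, Forum Math. Sigma 6 (2018).

[DKWZ] X. Du, J. Kim, H. Wang, R. Zhang, *Lower bounds for estimates of the Schrödinger maximal function*, Math. Res. Lett. 27 (2020).

[DL] X. Du, J. Li, *$L^p$ estimates of the maximal Schrödinger operator in $\mathbb R^n$*, J. Funct. Anal. 288 (2025), 110737.

[G1] L. Guth, *A restriction estimate using polynomial partitioning*, J. Amer. Math. Soc. 29 (2016).

[G2] L. Guth, *Restriction estimates using polynomial partitioning II*, Acta Math. 221 (2018).

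[L] Z. Lin, *Reversed mixed-norm space-time estimates for the Schrödinger evolution*, arXiv:2612.04030.

[LMY] J. Li, C. Miao, A. Yu, *The space-time estimates for the Schrödinger equation*, arXiv:2402.13539.

[LRV] S. Lee, K. M. Rogers, A. Vargas, *An endpoint space-time estimate for the Schrödinger equation*, Adv. Math. 226 (2011).

[P] F. Planchon, *Dispersive estimates and the 2D cubic NLS equation*, J. Anal. Math. 86 (2002).

[T] T. Tao, *A sharp bilinear restriction estimate for paraboloids*, Geom. Funct. Anal. 13 (2003).

[TVV] T. Tao, A. Vargas, L. Vega, *A bilinear approach to the restriction and Kakeya conjectures*, J. Amer. Math. Soc. 11 (1998).

[W] S. Wu, *Weighted $L^2$ estimates with applications to $L^p$ problems*, arXiv:2506.02650.
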